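\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\BII[1]{\mathit{II}_{#1}}
\newcommand\BIII[1]{\mathit{III}_{#1}}
\newcommand\smallgraph[3]{%
\begin{tikzpicture}[scale=1.15,
  v/.style={circle,draw,inner sep=0pt,minimum size=4.5mm,font=\scriptsize}]
 \node[v] (p) at (0,0) {$p$};
 \node[v] (x1) at (-1,0) {$x_1$};
 \node[v] (x2) at (1,0) {$x_2$};
 \node[v] (y1) at (-1,1.4) {$y_1$};
 \node[v] (y2) at (1,1.4) {$y_2$};
 \node[v] (q) at (0,1.4) {$q$};
 \node[v] (z) at (#1,0.65) {$z$};
 \draw (y1)--(x1)--(p)--(x2)--(y2) (p)--(z);
 \foreach \w in {#2} {\draw (q)--(\w);}
 \node at (0,-0.55) {#3};
\end{tikzpicture}}

\title{A short proof of the characterization of concave-round graphs by minimal obstructions}
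\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Concave-round graphs are the graphs admitting a circular ordering of the vertices in which all closed neighborhoods are intervals. Safe [J Graph Theory, 93:268--298, 2020] determined their minimal forbidden induced subgraphs by combining classical theorems of Tucker with an analysis of eighteen cases. We derive the same characterization from the same theorems of Tucker without the case analysis. In its place, we prove one local lemma and apply it at the two ends of a shortest walk of the wrong parity. We also obtain a short proof that one of the forbidden subgraphs can be found in linear time, which does not require the forbidden submatrices for the circular-ones property.
\end{abstract}

\section{Introduction}

A graph is \emph{concave-round}~\cite{BHY} when its vertices can be placed around a circle in such a way that every closed neighborhood occupies consecutive positions. The basic results on these graphs are due to Tucker~\cite{Tucker71,Tucker72,Tucker74}. He showed that they include the proper circular-arc graphs and that all the others are co-bipartite. He also found the forbidden induced subgraphs for proper circular-arc graphs and, within co-bipartite graphs, those for concave-round graphs. Bang-Jensen, Huang, and Yeo~\cite{BHY} asked for the forbidden induced subgraphs of the whole class, and Safe~\cite{Safe} gave the answer (Theorem~\ref{thm:main} below).

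Tucker's results do not settle the question because two of the obstructions to proper circular-arc graphs, $\overline{H_2}$ and $\overline{H_4}$, are concave-round. A graph that contains one of them and is not co-bipartite fails to be concave-round, and one has to show that no new minimal obstruction arises in this way. Safe works in the complement, which contains an odd cycle and a copy $J$ of $H_2$ or $H_4$. He selects a subpath of the cycle whose parity conflicts with the bipartition of $J$, and then goes through the ways in which its endpoints can be attached to the seven vertices of $J$. Up to symmetry there are eighteen cases, most of them with subcases.\footnote{Our description refers to the arXiv version of~\cite{Safe} from November 2016.} We know of no other proof.

We keep Safe's reduction. From his proof we also take the use of a parity conflict and of the fact that, in the complement, every odd cycle contains a neighbor of every vertex. Two changes remove the cases. First, we attach the conflict only to four vertices of $J$, which induce two disjoint edges, and we choose it as a shortest walk in the whole graph. Second, we isolate a statement about two such edges (Lemma~\ref{lem:local}) that accounts for all the remaining forbidden subgraphs at once and that applies at each end of the walk. The argument is the same for $H_2$ and $H_4$. It quotes no result proved in~\cite{Safe}, and it quotes the same results of Tucker as the original proof does.

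Safe also proved that one of the obstructions can be found in linear time. Besides the algorithms of Soulignac~\cite{Soulignac} and of Lindzey and McConnell~\cite{LM}, his proof uses his classifications of the minimal matrices without the circular-ones property (for rows, and for rows and columns) and algorithms that detect those matrices. We show that the algorithms of~\cite{Soulignac,LM} can be used directly.

Section~\ref{sec:defs} fixes the terminology and describes the graphs involved. Section~\ref{sec:main} contains the proof of the characterization, followed by the algorithm. Section~\ref{sec:final} comments on the scope of the argument and on a related result.

\section{Basic definitions}\label{sec:defs}

\subsection*{Graphs}

Graphs are finite and simple, and $\overline G$ is the complement of $G$. A graph is \emph{co-bipartite} if its complement is bipartite. We write $N(v)$ for the set of neighbors of a vertex $v$, $N[v]$ for $N(v)\cup\{v\}$, and $N(S)$ for the set of vertices with a neighbor in the set $S$. A graph \emph{contains} $F$ if it has an induced subgraph isomorphic to $F$, and it is \emph{$\mathcal F$-free} if it contains no member of $\mathcal F$. Walks may repeat vertices and edges. The \emph{length} of the walk $v_0,\ldots,v_k$ is $k$, and the walk is \emph{odd} if $k$ is odd. A \emph{proper circular-arc graph} is the intersection graph of a family of arcs of a circle none of which properly includes another.

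\subsection*{Special graphs}

The chordless cycle on $k$ vertices is $C_k$, and $G^*$ is $G$ together with a new isolated vertex. Thus $\overline{C_4^*}$ consists of two triangles sharing one vertex. The \emph{net} is a triangle with a pendant vertex attached to each of its vertices, and the \emph{tent} is the complement of the net.

For $k\geq 1$, the bipartite graphs $\BII k$ and $\BIII k$ of~\cite{Tucker72} are built from a chordless path $a_1,b_1,a_2,\ldots,b_{k+1},a_{k+2}$. To get $\BII k$, add a vertex $c$ adjacent to $a_1,\ldots,a_{k+1}$, a vertex $c'$ adjacent to $a_2,\ldots,a_{k+2}$, and a vertex adjacent to $c$ and $c'$. To get $\BIII k$, add a vertex $c$ adjacent to $a_2,\ldots,a_{k+1}$ and a vertex adjacent to $c$.

Four graphs on seven vertices have a common description (Figure~\ref{fig:small}). Take a chordless path $y_1,x_1,p,x_2,y_2$ with a pendant vertex $z$ attached to $p$, and add a vertex $q$. The result is
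\[
\begin{array}{ll@{\qquad\qquad}ll}
 H_2 & \mbox{if } N(q)=\{y_1,y_2,p\}, & H_3 & \mbox{if } N(q)=\{y_1,y_2,p,z\},\\[2pt]
 H_4 & \mbox{if } N(q)=\{x_1,x_2\},   & \BIII 1 & \mbox{if } N(q)=\{z\}.
\end{array}
\]

\begin{figure}[t]
\centering
\smallgraph{0.5}{y1,y2,p}{$H_2$}\qquad
\smallgraph{0.5}{y1,y2,p,z}{$H_3$}\qquad
\smallgraph{0}{x1,x2}{$H_4$}\qquad
\smallgraph{0}{z}{$\BIII 1$}
\caption{Four graphs that differ only in the neighborhood of $q$}\label{fig:small}
\end{figure}

\subsection*{Matrices and algorithms}

A binary matrix has the \emph{consecutive-ones property} if some ordering of its columns makes the ones of every row consecutive. A \emph{biadjacency matrix} of a bipartite graph has its rows and columns indexed by the two sides of a bipartition and has ones exactly at the adjacent pairs. The graph is \emph{biconvex} if this matrix and its transpose both have the consecutive-ones property. \emph{Linear time} means $O(n+m)$ for a graph with $n$ vertices and $m$ edges given by adjacency lists. For a matrix, it means time linear in the total number of rows, columns, and ones.

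\section{Forbidden subgraphs for concave-round graphs}\label{sec:main}

\subsection{The characterization}

We rely on the following results of Tucker.

\begin{thm}[\cite{Tucker72,Tucker74}]\label{thm:cobip}
Let
\[ \mathcal B=\{\overline{\BII 1},\overline{\BII 2},\overline{\BIII 1},\overline{\BIII 2},\overline{\BIII 3}\}\cup\{\overline{C_{2k}}:k\geq 3\}. \]
If $G$ is co-bipartite, then these conditions are equivalent: $G$ is concave-round; $\overline G$ is biconvex; $G$ is $\mathcal B$-free.
\end{thm}

\begin{thm}[\cite{Tucker71}]\label{thm:relation}
Proper circular-arc graphs are concave-round. A concave-round graph is co-bipartite or a proper circular-arc graph.
\end{thm}

\begin{thm}[\cite{Tucker74}]\label{thm:pca}
Let
\[ \mathcal N=\{\mathrm{net},\mathrm{tent}^*,\overline{H_3}\}\cup\{C_k^*:k\geq 4\}\cup\{\overline{C_{2k+1}^*}:k\geq 1\}. \]
The proper circular-arc graphs are exactly the $\mathcal N$-free graphs that contain none of $\overline{H_2}$, $\overline{H_4}$, $\overline{\BIII 1}$, and $\overline{C_{2k}}$ for $k\geq 3$.
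\end{thm}

The theorem to be proved is the following.

\begin{thm}[Safe~\cite{Safe}]\label{thm:main}
The concave-round graphs are exactly the $(\mathcal B\cup\mathcal N)$-free graphs.
\end{thm}

The two lemmas below will be applied to the complement of the given graph. Call a graph $H$ \emph{admissible} if it contains none of $\overline{C_4^*}$, $C_6$, $H_3$, $\BIII 1$, and $C_{2k+1}^*$ for $k\geq 1$. In an admissible graph,
\begin{equation}\label{eq:dom}
\mbox{every vertex has a neighbor on every odd closed walk.}\tag{$*$}
\end{equation}
Indeed, some of the vertices of the walk induce an odd cycle, and a vertex with no neighbor on this cycle would form a $C_{2k+1}^*$ with it.

In both lemmas, $Q=\{x_1,y_1,x_2,y_2\}$ is a set of four vertices of $H$ inducing just the edges $x_1y_1$ and $x_2y_2$. We put
\[ X=\{x_1,x_2\},\qquad Y=\{y_1,y_2\},\qquad Z=V(H)\setminus N(Q). \]
The set $Z$ is disjoint from $Q$ and does not change if $X$ and $Y$ are interchanged.

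\begin{lem}\label{lem:local}
Let $H$ be admissible. If $z\in Z$ is adjacent to a common neighbor $p$ of $x_1$ and $x_2$, then $N(z)\subseteq N(X)\setminus N(Y)$.
\end{lem}

\begin{proof}
No vertex $v$ is adjacent to both $x_i$ and $y_i$: by~\eqref{eq:dom} for the triangle $vx_iy_i$, it would be adjacent to all of $Q$, giving $\overline{C_4^*}$. In particular, $p\notin N(Y)$. Let $u\in N(z)$, and note that $u\notin Q$.

Suppose that $u\in N(Y)$, say $u$ is adjacent to $y_1$. By~\eqref{eq:dom}, $y_2$ has a neighbor on the closed walk $z,u,y_1,x_1,p,z$, and this neighbor can only be $u$. So $u$ is adjacent to $y_1$ and $y_2$, and therefore to neither $x_1$ nor $x_2$. Now $Q\cup\{p,z,u\}$ induces $H_3$ if $u$ is adjacent to $p$, and $Q\cup\{p,u\}$ induces $C_6$ if it is not. Hence $u\notin N(Y)$.

It follows that $u$ is not adjacent to $p$, as $y_1$ would have no neighbor on the triangle $pzu$. Therefore $u\in N(X)$, since otherwise $Q\cup\{p,z,u\}$ would induce $\BIII 1$.
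\end{proof}

The next statement is the one whose proof takes eighteen cases in~\cite{Safe}.

\begin{lem}\label{lem:bip}
Every admissible graph $H$ that contains $H_2$ or $H_4$ is bipartite.
\end{lem}

\begin{proof}
Let $J$ be an induced $H_2$ or $H_4$, labeled as in Figure~\ref{fig:small}. It is bipartite, with $X\cup\{z\}$ on one side and $Y\cup\{p\}$ on the other. Call a walk of $H$ with endpoints in $J$ \emph{bad} if it is odd and its endpoints are on the same side, or even and its endpoints are on opposite sides. Returning within $J$ from the end of a bad walk to its start gives an odd closed walk.

Suppose that $H$ has an odd cycle. By~\eqref{eq:dom}, $x_1$ has a neighbor on it, so there is a bad walk from $x_1$ to itself. Let $W=v_0,\ldots,v_k$ be a shortest bad walk with both endpoints in $Q$. Then $k\geq 2$, and
\begin{equation}\label{eq:inner}
 v_i\in Z\qquad\mbox{whenever }2\leq i\leq k-2.
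\end{equation}
Indeed, if such a $v_i$ had a neighbor $w\in Q$, then one of the shorter walks $v_0,\ldots,v_i,w$ and $w,v_i,\ldots,v_k$ would be bad, because their concatenation is bad.

The set $Q\cup\{q\}$ induces a path with no neighbor of $z$ on it. Closing $W$ along this path and using~\eqref{eq:dom}, we find a neighbor of $z$ on $W$. This neighbor is not in $Q$ and, by Lemma~\ref{lem:local}, it is not in $Z$. So it is $v_1$ or $v_{k-1}$, and by reversing $W$ we may take it to be $v_1$. Lemma~\ref{lem:local} gives $v_1\notin N(Y)$. Thus $v_0\in X$ and, by~\eqref{eq:inner},
\begin{equation}\label{eq:noY}
 v_i\notin N(Y)\qquad\mbox{whenever }i=1\mbox{ or }2\leq i\leq k-2.
\end{equation}

By the symmetry of $J$, we may assume that $v_k\in\{x_1,y_1\}$. Since $z$ and $v_0$ are on the same side, the walk $z,v_1,\ldots,v_k$ is bad. Close it along the path $y_1,x_1,p,z$, which has no neighbor of $y_2$ on it. By~\eqref{eq:dom} and~\eqref{eq:noY}, $y_2$ is adjacent to $v_{k-1}$ and $k\geq 3$. The walk $y_2,v_{k-1},v_k$ is shorter than $W$, so it is not bad, which means that $v_k=y_1$. As $W$ is a bad walk from $X$ to $Y$, its length is even, and so $k\geq 4$.

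Now $v_{k-2}\in Z$ is adjacent to the common neighbor $v_{k-1}$ of $y_1$ and $y_2$. Lemma~\ref{lem:local}, with $X$ and $Y$ interchanged, yields $v_{k-3}\in N(Y)$. This contradicts~\eqref{eq:noY}.
\end{proof}

The theorem now follows by the reduction of~\cite{Safe}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The members of $\mathcal B$ are not concave-round, by Theorem~\ref{thm:cobip}. The members of $\mathcal N$ are neither co-bipartite nor proper circular-arc graphs, so they are not concave-round, by Theorem~\ref{thm:relation}. Since induced subgraphs of concave-round graphs are concave-round, every concave-round graph is $(\mathcal B\cup\mathcal N)$-free.

Conversely, let $G$ be $(\mathcal B\cup\mathcal N)$-free. If $G$ is co-bipartite, it is concave-round by Theorem~\ref{thm:cobip}. Otherwise $\overline G$ is admissible and not bipartite, so $G$ contains neither $\overline{H_2}$ nor $\overline{H_4}$, by Lemma~\ref{lem:bip}. Then $G$ is a proper circular-arc graph by Theorem~\ref{thm:pca}, and it is concave-round by Theorem~\ref{thm:relation}.
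\end{proof}

Tucker's lists in Theorems~\ref{thm:cobip} and~\ref{thm:pca} consist of minimal obstructions. Hence every proper induced subgraph of a member of $\mathcal B\cup\mathcal N$ is concave-round, and $\mathcal B\cup\mathcal N$ is the set of minimal forbidden induced subgraphs for concave-round graphs.

\subsection{Linear-time detection}

For the algorithmic counterpart of Theorem~\ref{thm:main}, we need two known algorithms. Both are also used in~\cite{Safe}.

\begin{thm}[\cite{Soulignac}; see also~\cite{Soulignac2}]\label{thm:algo-pca}
In a graph that is not a proper circular-arc graph, an induced copy of one of the graphs excluded in Theorem~\ref{thm:pca} can be found in linear time.
\end{thm}

The minimal matrices without the consecutive-ones property are the \emph{Tucker matrices}~\cite{Tucker72}. They are biadjacency matrices of $C_{2k}$ for $k\geq 3$, of $\BII k$ and $\BIII k$ for $k\geq 1$, and of two further connected graphs, with nine and ten vertices.

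\begin{thm}[\cite{BL,LM}]\label{thm:algo-c1p}
In linear time, one can test a matrix for the consecutive-ones property and, if the test fails, find rows and columns that form a Tucker matrix.
\end{thm}

\begin{cor}[Safe~\cite{Safe}]\label{cor:algo}
In a graph $G$ that is not concave-round, an induced copy of a member of $\mathcal B\cup\mathcal N$ can be found in linear time.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:relation}, we can apply Theorem~\ref{thm:algo-pca} to $G$. We are done unless its output $F$ is $\overline{H_2}$ or $\overline{H_4}$. In that case, label $F$ as in Figure~\ref{fig:small}.

We first shrink $G$, using the familiar fact that co-bipartite graphs are dense. Let $s=\lceil 2\sqrt m\,\rceil+3$. A co-bipartite graph on $s$ vertices has at least $s(s-2)/4>m$ edges. So if $n\geq s$, then any $s$ vertices together with $V(F)$ induce a graph $G'$ that is neither co-bipartite nor a proper circular-arc graph. If $n<s$, let $G'=G$. Either way, $G'$ is not concave-round and has $r=O(\sqrt m)$ vertices. We may therefore spend $O(r^2)$ time, which is enough to compute $H=\overline{G'}$ and to test whether it is bipartite.

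Suppose that $H$ is bipartite. By Theorem~\ref{thm:cobip}, it is not biconvex. Theorem~\ref{thm:algo-c1p}, applied to a biadjacency matrix and to its transpose, gives an induced subgraph $T$ of $H$ that corresponds to a Tucker matrix. If $T$ is a cycle, then $\overline T\in\mathcal B$. If $T$ is $\BII k$ or $\BIII k$ with $k\geq 4$, then its vertices $c,a_2,b_1,a_3,b_3,a_5,b_5$ induce $\BIII 1$. Otherwise $T$ has at most twelve vertices and is not biconvex, so exhaustive search finds a member of $\mathcal B$ in $\overline T$.

Suppose that $H$ is not bipartite. For each of the five vertices $v\in Q\cup\{z\}$, look for an odd cycle in $H-N_H[v]$. Such a cycle can be made chordless in $O(r^2)$ time by treating its vertices in turn: the chords at a vertex cut the current cycle into cycles, and we keep an odd one. Together with $v$, the final cycle induces some $C_{2k+1}^*$ in $H$.

If no such cycle exists, then~\eqref{eq:dom} holds for these five vertices, which are the only ones to which it was applied in Lemmas~\ref{lem:local} and~\ref{lem:bip}. The proof of Lemma~\ref{lem:bip} then shows that the conclusion of Lemma~\ref{lem:local} fails in $H$. That is, up to interchanging $X$ and $Y$, some $z'\in Z$ is adjacent to a common neighbor $p'$ of $x_1$ and $x_2$ and to a vertex $u\notin N(X)\setminus N(Y)$. We find $z'$, $p'$, and $u$ by scanning the neighborhoods of the vertices of $Z$. By the proof of Lemma~\ref{lem:local}, some subset of $Q\cup\{p',z',u\}$ induces $\overline{C_4^*}$, $C_6$, $H_3$, or $\BIII 1$ in $H$.
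\end{proof}

\section{Final remarks}\label{sec:final}

The vertex $q$ enters the proof of Lemma~\ref{lem:bip} only once, to join $x_1$ to $x_2$ by an even path that avoids the neighbors of $z$. This is why $H_2$ and $H_4$ need not be told apart. Likewise, the exclusion of $\overline{C_4^*}$, $C_6$, $H_3$, and $\BIII 1$ is used only in Lemma~\ref{lem:local}, and only for copies that include the four vertices of $Q$.

Cao, Wang, and Yuan~\cite{CWY} proved a statement of a similar form for the purposes of a vertex deletion algorithm. They consider graphs that are connected, have a connected complement, and contain none of the obstructions of Theorem~\ref{thm:pca} with at most seven vertices, and they show that each such graph is co-bipartite or a proper circular-arc graph. There $\overline{H_2}$ and $\overline{H_4}$ are excluded by hypothesis, whereas Lemma~\ref{lem:bip} concerns the graphs that contain them.

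The forbidden submatrix characterizations of the circular-ones property in~\cite{Safe} are separate results, and we have not reproved them. The proofs above show that neither Theorem~\ref{thm:main} nor Corollary~\ref{cor:algo} needs them.

\end{document}
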